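\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}

\title{Topological Criteria for Nonnegative Unbiased Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a stream of i.i.d.\ nonnegative unbiased estimates of a number $x$, for which functions $f$ can one produce a nonnegative unbiased estimate of $f(x)$? Jacob and Thiery (2015) conjectured that $f$ must be a power series with nonnegative coefficients. We disprove this conjecture and determine the class exactly: a nonzero $f$ qualifies if and only if it is nondecreasing, left-continuous, and at least $cx^n$ near the origin for some $c>0$ and $n$. For fractional powers we give an explicit estimator, which has finite expected cost, and finite variance whenever the inputs do. The conjectured answer becomes correct if the inputs are only required to be independent with a common mean.

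The characterisation follows from criteria for arbitrary functionals on arbitrary families of distributions. A nonnegative unbiased estimator that reads its data with finite precision exists if and only if the functional is lower semicontinuous in the weak topology and satisfies a polynomial lower bound. Companion criteria cover $\{0,1\}$-valued and signed estimators. Combined with the Baire category theorem, they show that $f(\EE X)$ has an unbiased estimator for all integrable $X$ in $\RR^d$ if and only if $f$ is locally Lipschitz.
\end{abstract}

\section{Introduction}
Many Monte Carlo methods are exact only when they are supplied with estimates that are both unbiased and nonnegative. Pseudo-marginal algorithms, for instance, can replace an intractable likelihood by such an estimate and still sample from the correct posterior \citep{andrieu2009}. Often the quantity that one can estimate is not the one that is needed: there are estimates of a likelihood, but the algorithm asks for its reciprocal or for a tempered version. \citet{jacob2015} therefore asked which functions $f$ have an \emph{$f$-factory}. This is an algorithm that reads finitely many i.i.d.\ inputs with unknown mean $x$ and returns a nonnegative unbiased estimate of $f(x)$, whatever the law of the inputs on a given set. They answered the question for the real line and, when $f$ is continuous, for compact intervals. For a half-line $[a,\infty)$, which is the case of likelihood estimates, they showed that $f$ must be nondecreasing and that every function
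\begin{equation}\label{eq:series}
f(x)=\sum_{k\ge0}c_k(x-a)^k,\qquad c_k\ge 0,
\end{equation}
has a factory. They conjectured that no other function has one \citep[Section 3]{jacob2015}. To our knowledge this has remained open.

We settle the problem with an idea from hypothesis testing. \citet{boeken2026} characterise testable hypotheses by their position in the weak topology. The principle behind their results is that finite samples can certify membership of the open sets of distributions, with arbitrarily small error probability, and of no other sets. We carry this principle over from tests to estimators. A nonnegative estimator collects its expectation from finite samples, which forces that expectation to be lower semicontinuous. Conversely, certificates for open sets can be assembled into an estimator that has no bias at all.

Some elementary examples show what is at stake. Let the inputs be nonnegative with mean $x$, and consider
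\begin{align}
f(x)&=e^x, & f(x)&=1/(1+x), \label{ex:known}\\
f(x)&=\sqrt x, & f(x)&=e^{-1/x}, \label{ex:zero}\\
f(x)&=1+\I\{x>1\}, & f(x)&=1+\I\{x\ge 1\}. \label{ex:jump}
\end{align}
In each row, the function on the left has a factory and the function on the right has none. Only row (\ref{ex:known}) is decided by the results of \citet{jacob2015}. The left-hand functions in (\ref{ex:zero}) and (\ref{ex:jump}) contradict their conjecture.

Section \ref{sec:prelim} fixes the notions of estimator that we use, and Section \ref{sec:main} contains the topological criteria. In Section \ref{sec:mean} we apply them to functions of a mean. We characterise the functions with a factory on every polyhedron, and obtain the half-line as Corollary \ref{cor:halfline}. We also give an explicit factory for $x^\beta$, and show that (\ref{eq:series}) is the right answer when the inputs need not be identically distributed. Section \ref{sec:signed} shows what remains impossible when negative estimates are allowed.

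\subsection{Algorithms with finite-precision access to the data}\label{sec:fp}
Let $\Xcal$ be a separable metric space. An \emph{algorithm} receives inputs $X_1,X_2,\ldots\in\Xcal$ and an independent seed $U$, uniform on $[0,1]$, from which it can extract any number of independent uniform variables. It halts at a stopping time $T\ge0$ of the filtration $\sigma(U,X_1,\dots,X_n)$. On $\{T=n\}$ it returns a real number $Y$ that is a Borel function of $(U,X_1,\dots,X_n)$. The following definition adapts the open decision regions of \citet{boeken2026}.

\begin{definition}
An algorithm has \emph{finite precision (FP)} if, for every value of the seed, every $n$ and every $y$, the set of $(x_1,\dots,x_n)\in\Xcal^n$ on which it halts by time $n$ with output $y$ is open.
\end{definition}

The algorithms in Section \ref{sec:main} use the data in only one way. To toss a \emph{$\phi$-coin}, for a continuous $\phi:\Xcal\to[0,1]$, take a fresh input $X$ and a fresh uniform variable $V$. Report heads if $V<\phi(X)$ and tails if $V>\phi(X)$; on the null event $V=\phi(X)$, never halt. If $X\sim P$, heads has probability $P\phi:=\int\phi\diff P$. A \emph{coin algorithm} is one that accesses its inputs only through such coins. Since each finite sequence of outcomes is described by strict inequalities, coin algorithms are FP.

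In Sections \ref{sec:mean} and \ref{sec:signed}, all impossibility statements hold for arbitrary algorithms, FP or not.

\subsection{Related literature}
With a fixed sample size, the unbiasedly estimable functionals are the polynomial ones \citep{halmos1946}. Sequential sampling enlarges this class; for coin tosses see \citet{degroot1959} and \citet{bhandari1990}. Random truncation of a series is a standard way to remove bias \citep{mcleish2011,rhee2015}. \citet{blanchet2015} use it for smooth functions of a mean under moment conditions. The resulting estimates can be negative.

A \emph{Bernoulli factory} turns a $p$-coin into an $f(p)$-coin. \citet{keane1994} proved that a nonconstant $f$ has one if and only if $f$ is continuous and $\min(f,1-f)\ge\min(p,1-p)^n$ for some $n$. \citet{nacu2005} study the running time, and \citet{paesleme2023} extend the characterisation to finitely many coins. Theorem \ref{thm:coin} extends it to arbitrary families of distributions, without compactness or finite dimension. Its proof ends with the iteration of Keane and O'Brien.

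The topological approach to testing goes back to \citet{lecam1960} and \citet{dembo1994}. That open sets of distributions can be verified with controlled error was shown by \citet{genin2017} under a regularity assumption, and by \citet{boeken2026} in general. Lemma \ref{lem:open} is a version of this result in which the error probability is also made to vanish at a prescribed rate near the zeros of a given functional. The use of Baire category in Section \ref{sec:signed} is modelled on the proof by \citet{boeken2026} that conditional independence has no consistent finite-precision test. \citet{sutherland2026} extends that impossibility to measurable tests.

\subsection{The weak topology}\label{sec:weak}
The weak topology on the set $\Pcal(\Xcal)$ of Borel probability measures is generated by the maps $P\mapsto P\phi$, with $\phi:\Xcal\to[0,1]$ continuous. It is separable and metrisable, so every open cover of a subset has a countable subcover. The map $P\mapsto P^n$ is continuous \citep[Theorem 2.8]{billingsley1999}. By the Portmanteau theorem, $P\mapsto P^ng$ is therefore lower semicontinuous (l.s.c.) whenever $g:\Xcal^n\to[0,\infty]$ is l.s.c. We also use that a nonnegative l.s.c.\ function on a metric space is an increasing limit, and hence a countable sum, of bounded nonnegative continuous functions.

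\section{Preliminaries on unbiased estimators}\label{sec:prelim}
Let $W\subseteq\Pcal(\Xcal)$ be any family of distributions, with the relative weak topology, and let $\theta:W\to\RR$.

\begin{definition}
An algorithm is an \emph{unbiased estimator} of $\theta$ if, for every $P\in W$ and i.i.d.\ inputs with law $P$, we have $T<\infty$ almost surely, $\EE_P|Y|<\infty$ and $\EE_PY=\theta(P)$. It is \emph{nonnegative} if $Y\ge0$, and a \emph{Bernoulli factory} if $Y\in\{0,1\}$.
\end{definition}

For an algorithm with $Y\ge0$, integrate out the seed and put
\[
g_n(x_1,\dots,x_n):=\int_0^1Y\,\I\{T=n\}\diff u\in[0,\infty],\qquad n\ge0 .
\]

\begin{lemma}\label{lem:series}
Consider an algorithm with $Y\ge0$.
\begin{enumerate}
\item[a)] If the inputs are independent with laws $P_1,P_2,\dots$ and $T<\infty$ almost surely, then $\EE Y=\sum_{n\ge0}(P_1\otimes\dots\otimes P_n)g_n$.
\item[b)] If the algorithm is an unbiased estimator of $\theta$, then for every $P\in W$ there are $a_n\ge0$ with $\sum_na_n=\theta(P)$ such that
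\[
\theta(Q)\ge\sum_{n\ge0}a_n\lambda^n\qquad\text{for all $Q\in W$ and $\lambda\in[0,1]$ with $Q\ge\lambda P$.}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) is Tonelli's theorem. For b), take $a_n:=P^ng_n$ and use $Q^n\ge\lambda^nP^n$.
\end{proof}

Part b) is a quantitative form of the contamination argument of \citet{jacob2015}. It shows that an estimable functional cannot approach zero too quickly, which motivates the next definition.

\begin{definition}
A \emph{monomial} is a map $\mu(Q)=\prod_{i=1}^nQ\phi_i$, with $n\ge0$ and continuous $\phi_i:\Xcal\to[0,1]$. A functional $\theta\ge0$ is \emph{polynomially bounded} if, for every $P\in W$ with $\theta(P)>0$, there are a monomial $\mu$ and $c>0$ such that $\mu(P)>0$ and $\theta\ge c\mu$ on $W$.
\end{definition}

The empty product is allowed, so every functional with a positive infimum is polynomially bounded.

\section{Main results}\label{sec:main}
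Let $\Xcal$ be a separable metric space and $W\subseteq\Pcal(\Xcal)$.

\begin{theorem}\label{thm:coin}
For $\theta:W\to[0,1]$, the following are equivalent:
\begin{enumerate}
\item $\theta$ has an FP Bernoulli factory;
\item $\theta$ is continuous, and both $\theta$ and $1-\theta$ are polynomially bounded.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nonneg}
For $\theta:W\to[0,\infty)$, the following are equivalent:
\begin{enumerate}
\item $\theta$ has a nonnegative unbiased FP estimator;
\item $\theta$ is l.s.c.\ and polynomially bounded.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:signed}
For $\theta:W\to\RR$, the following are equivalent:
\begin{enumerate}
\item $\theta$ has an unbiased FP estimator;
\item $\theta$ is the difference of two l.s.c.\ functions $W\to[0,\infty)$.
\end{enumerate}
\end{theorem}

The proofs are in Section \ref{sec:proofs}. They produce coin algorithms in all three cases.

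Theorem \ref{thm:nonneg} explains the examples from the introduction. On laws carried by $[0,\infty)$, the mean is l.s.c.\ but not continuous: a finite sample can indicate that the mean is large, but cannot exclude a remote atom. A nondecreasing left-continuous function of the mean is again l.s.c. This separates the two columns in (\ref{ex:known}) and (\ref{ex:jump}). In (\ref{ex:zero}) both functions are l.s.c.\ functionals of the law, and the polynomial bound separates them. Analyticity plays no role.

\subsection{Proofs}\label{sec:proofs}
We prove the three necessity statements together. We then construct Bernoulli factories from tests for open sets, and obtain the other estimators by summation.

\subsubsection{Necessity in Theorems \ref{thm:coin}, \ref{thm:nonneg} and \ref{thm:signed}}
\begin{proof}
Let $Y$ be the output of a nonnegative unbiased FP estimator of $\theta$. For a fixed seed and $t\ge0$, the set $\{Y\I\{T\le n\}>t\}\subseteq\Xcal^n$ is a union of open sets. By Fatou's lemma, $G_n:=\int_0^1Y\I\{T\le n\}\diff u$ is therefore l.s.c.\ on $\Xcal^n$. Hence $\theta(P)=\sup_nP^nG_n$ is l.s.c.

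If $\theta(P)>0$, then $P^n(G_n>c)>0$ for some $n$ and $c>0$. The open set $\{G_n>c\}$ is a countable union of open boxes, so it contains an open box $A_1\times\dots\times A_n$ with all $P(A_i)>0$. Choose continuous $\phi_i:\Xcal\to[0,1]$ with $\{\phi_i>0\}=A_i$. Then $P\phi_i>0$, and $\theta(Q)\ge Q^nG_n\ge c\prod_iQ\phi_i$ for all $Q\in W$.

This proves necessity in Theorem \ref{thm:nonneg}. For Theorem \ref{thm:coin}, apply it to the outputs $Y$ and $1-Y$. For Theorem \ref{thm:signed}, apply it to $Y^+$ and $Y^-$.
\end{proof}

\subsubsection{Sufficiency in Theorem \ref{thm:coin}}
An \emph{experiment} tosses a fixed finite list of coins and, depending on the outcomes, succeeds or fails. Different experiments use different inputs, and so are independent.

\begin{lemma}\label{lem:open}
Let $O\subseteq W$ be open, and let $\eta:W\to[0,\infty)$ be polynomially bounded and positive on $O$. There are experiments $E_1,E_2,\dots$ such that:
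\begin{enumerate}
\item[a)] if $P\in O$, then almost surely some experiment succeeds;
\item[b)] if $P\in W\setminus O$, then some experiment succeeds with probability at most $\eta(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $O$ is empty, let all experiments fail. Otherwise, for each $P_0\in O$ choose continuous $\phi_1,\dots,\phi_k:\Xcal\to[0,1]$ and $r>0$ with
\[
\{Q\in W:\max_i|Q\phi_i-P_0\phi_i|<3r\}\subseteq O .
\]
Choose also a monomial $\mu$ and $c\in(0,1]$ with $\mu(P_0)>0$ and $c\mu\le\eta$ on $W$. The open sets
\[
N(P_0):=\{Q\in W:\max_i|Q\phi_i-P_0\phi_i|<r,\ \mu(Q)>0\}
\]
cover $O$. Take a countable subcover, and list it so that each member occurs infinitely often.

Experiment $E_j$ uses the data $(P_0,\phi_1,\dots,\phi_k,r,\mu,c)$ of the $j$-th entry of the list. It tosses each $\phi_i$-coin $n_j$ times, and then tosses one coin for each factor of $\mu$. It succeeds if, for every $i$, the frequency of heads of the $\phi_i$-coin differs from $P_0\phi_i$ by less than $2r$, and all the final coins show heads. By Chebyshev's inequality we can choose $n_j$ such that, under every $P$, the probability that some frequency deviates from its mean by $r$ or more is at most $2^{-j}c$.

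If $P\in N(P_0)$, then $E_j$ succeeds with probability at least $\mu(P)/2>0$. This entry occurs infinitely often, which gives a). If $P\notin O$, then $|P\phi_i-P_0\phi_i|\ge3r$ for some $i$, so success requires a deviation of more than $r$. Thus $E_j$ succeeds with probability at most $2^{-j}c\mu(P)\le2^{-j}\eta(P)$. Summing over $j$ gives b).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:coin}]
Apply Lemma \ref{lem:open} to $O_1:=\{\theta>1/4\}$ with $\eta=\theta$, and to $O_0:=\{\theta<3/4\}$ with $\eta=1-\theta$. Run the two sequences of experiments alternately. Halt at the first success, and return $i$ if it came from the sequence for $O_i$. Since $O_0\cup O_1=W$, this coin algorithm halts almost surely.

Let $q(P)$ be the probability that it returns $1$. Both $q$ and $1-q$ are countable sums of finite products of terms $P\phi$ and $1-P\phi$. Both are therefore l.s.c., so $q$ is continuous. We have $q\le1<4\theta$ on $O_1$, and $q\le\theta$ outside $O_1$ by Lemma \ref{lem:open}b). Arguing in the same way for $O_0$, we get
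\[
q\le4\theta,\qquad 1-q\le4(1-\theta)\qquad\text{on }W .
\]
The continuous functional $\theta':=(8\theta-q)/7$ consequently satisfies
\[
\tfrac47\,\theta\le\theta'\le\tfrac87\,\theta,\qquad
\tfrac47(1-\theta)\le1-\theta'\le\tfrac87(1-\theta).
\]
So $\theta'$ takes values in $[0,1]$ and again satisfies clause 2, and $\theta=\frac18q+\frac78\theta'$. Repeating the construction gives coin algorithms with success probabilities $q_0,q_1,\dots$ such that
\[
\theta=\sum_{k\ge0}\tfrac18\left(\tfrac78\right)^kq_k .
\]
Draw $k$ with probability $\frac18(\frac78)^k$ and run the $k$-th algorithm.
\end{proof}

\subsubsection{Sufficiency in Theorems \ref{thm:nonneg} and \ref{thm:signed}}
\begin{proof}
Let $\theta\not\equiv0$ be l.s.c.\ and polynomially bounded. By taking a countable subcover, we find monomials $\mu_j$ and constants $c_j\in(0,1]$, $j\ge1$, such that $c_j\mu_j\le\theta$ and the sets $\{\mu_j>0\}$ cover $\{\theta>0\}$. The functional $\theta_0:=\sum_j2^{-j}c_j\mu_j$ is continuous and at most $\min(\theta,1)$. Hence $\theta-\theta_0$ is nonnegative and l.s.c., and equals a sum $\sum_{k\ge1}s_k$ of bounded nonnegative continuous functions. Put
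\[
\theta_k:=s_k+2^{-k}\theta_0,\qquad\text{so that}\qquad\theta=\sum_{k\ge1}\theta_k .
\]
Each $\theta_k$ is bounded and continuous. It is also polynomially bounded: if $\theta_k(P)>0$, then $\theta(P)>0$, so $\mu_j(P)>0$ for some $j$, and $\theta_k\ge2^{-k-j}c_j\mu_j$ on $W$.

Let $M_k:=1+2\sup\theta_k$. Then $1-\theta_k/M_k\ge1/2$, so $\theta_k/M_k$ has a Bernoulli factory by Theorem \ref{thm:coin}. Draw $k\ge1$ with probability $2^{-k}$, run this factory, and multiply its output by $2^kM_k$. The result is nonnegative and has mean $\theta(P)$. This proves Theorem \ref{thm:nonneg}.

For Theorem \ref{thm:signed}, write $\theta=(\theta_++1)-(\theta_-+1)$ with $\theta_\pm\ge0$ l.s.c. Both terms have a positive infimum, so Theorem \ref{thm:nonneg} applies to them. Run the two coin algorithms one after the other and subtract the outputs.
\end{proof}

\begin{remark}
The same proofs characterise arbitrary algorithms. Let $\Phi$ be a countable family of Borel maps $\phi:\Xcal^n\to[0,1]$, where $n$ may depend on $\phi$. Use the functionals $P\mapsto P^n\phi$ to generate the topology on $W$ and to form the monomials. If FP is deleted from clause 1, then Theorems \ref{thm:coin}--\ref{thm:signed} remain true when clause 2 is required for some $\Phi$. For necessity, put into $\Phi$ the functions $\min(g_n,k)/k$ of the relevant outputs, and use Lemma \ref{lem:series}a). The sufficiency proofs only use that the topology is generated by the success probabilities of coins, and that it is second countable and pseudometrisable.
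\end{remark}

\section{Nonnegative estimation of functions of a mean}\label{sec:mean}
For a closed convex $C\subseteq\RR^d$, let $W(C)$ be the set of laws on $C$ with a finite first moment, and let $m(P)$ denote the mean of $P$. An \emph{$f$-factory on $C$} is a nonnegative unbiased estimator of $f\circ m$ on $W(C)$. As in \citet{jacob2015}, it need not be FP. We consider nonempty polyhedra
\[
C=\{x\in\RR^d:\ell_j(x)\ge0\text{ for }j=1,\dots,J\},
\]
where the $\ell_j$ are affine and $J\ge0$.

\begin{theorem}\label{thm:poly}
For $f:C\to[0,\infty)$, the following are equivalent:
\begin{enumerate}
\item there is an $f$-factory on $C$;
\item there is an FP $f$-factory on $C$;
\item $f$ has the following three properties:
\begin{enumerate}
\item[(i)] $f$ is l.s.c.;
\item[(ii)] $f(x)\le f(y)$ whenever $\ell_j(x)\le\ell_j(y)$ for all $j$;
\item[(iii)] for every $x$ with $f(x)>0$ there are $c>0$ and $n\ge0$ such that, for all $y\in C$,
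\[
f(y)\ge c\prod_{j:\,\ell_j(x)>0}\min(1,\ell_j(y))^n .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow3$. Fix $x\in C$, and for $y\in C$ put
\[
\lambda(y):=\min\Bigl(1,\ \min_{j:\,\ell_j(x)>0}\ell_j(y)/\ell_j(x)\Bigr).
\]
If $0\le\lambda<1$ and $\lambda\le\lambda(y)$, then $z:=(y-\lambda x)/(1-\lambda)$ lies in $C$, and $\lambda\delta_x+(1-\lambda)\delta_z$ has mean $y$. Apply Lemma \ref{lem:series}b) with $P=\delta_x$, letting $\lambda\uparrow1$ if $\lambda(y)=1$. This gives $a_n\ge0$, depending only on $x$, with
\begin{equation}\label{eq:minorant}
\sum_na_n=f(x),\qquad f(y)\ge\sum_na_n\lambda(y)^n\quad\text{for all }y\in C .
\end{equation}
Property (i) follows because $\lambda(y)\to1$ as $y\to x$. Property (ii) follows because $\lambda(y)=1$ under its hypothesis. For (iii), choose $n$ with $a_n>0$, and note that $\lambda(y)$ is at least a positive constant times $\prod_{j:\,\ell_j(x)>0}\min(1,\ell_j(y))$.

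$3\Rightarrow2$. We check the conditions of Theorem \ref{thm:nonneg} for $f\circ m$. Let $P_k\to P$ weakly in $W(C)$, with means $y_k$ and $x$. Each $\ell_j$ is continuous and nonnegative on $C$, so $\liminf_k\ell_j(y_k)\ge\ell_j(x)$. The polyhedron
\[
D_k:=\{z:0\le\ell_j(z)\le\ell_j(y_k)\text{ for all }j\}
\]
contains $y_k$, and $x$ violates its constraints by an amount that tends to $0$. By \citet{hoffman1952}, for every matrix $A$ there is a constant $H$ such that $\operatorname{dist}(x,\{z:Az\le b\})\le H|(Ax-b)^+|$ for all $x$ and all $b$ for which this set is nonempty. Hence there are $x_k\in D_k$ with $x_k\to x$. By (ii) and (i),
\[
\liminf_kf(y_k)\ge\liminf_kf(x_k)\ge f(x),
\]
so $f\circ m$ is l.s.c.

Next let $\phi_j:=\min(1,\ell_j)$. We have $Q\phi_j\le\min(1,\ell_j(m(Q)))$ for all $Q\in W(C)$, and $P\phi_j>0$ whenever $\ell_j(m(P))>0$. So (iii), applied at $x=m(P)$, shows that $f\circ m$ is polynomially bounded.

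$2\Rightarrow1$ is immediate.
\end{proof}

\begin{corollary}\label{cor:halfline}
A function $f:[a,\infty)\to[0,\infty)$ that is not identically zero has a factory on $[a,\infty)$ if and only if it is nondecreasing, left-continuous, and satisfies $f(x)\ge c(x-a)^n$ on $(a,a+1]$ for some $c>0$ and $n\ge0$. In particular, the conjecture of Jacob and Thiery is false.
\end{corollary}
\begin{proof}
Take $J=1$ and $\ell_1(x)=x-a$. Property (ii) says that $f$ is nondecreasing. For such $f$, property (i) is left-continuity, and (iii) is equivalent to the stated bound.
\end{proof}

For $a=0$, the class includes $x^\beta$ for all $\beta>0$, $\log(1+x)$, $\min(x,1)$ and $x/(1+x)$. On the orthant $[0,\infty)^2$, Theorem \ref{thm:poly} gives factories for $\min(x_1,x_2)$ and $\max(x_1,x_2)$. It also contains the two cases solved by \citet{jacob2015}. For $C=\RR$, property (ii) forces $f$ to be constant. For $C=[a,b]$ it is vacuous, and we recover their polynomial bound without assuming continuity.

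Theorem \ref{thm:nonneg} also applies when the extra information on the inputs concerns their moments rather than their support.

\begin{theorem}\label{thm:variance}
Let $\sigma>0$, and let $W$ consist of the laws on $\RR$ with variance at most $\sigma^2$. For $f:\RR\to[0,\infty)$ not identically zero, $f\circ m$ has a nonnegative unbiased estimator on $W$ if and only if $f$ is l.s.c.\ and $f(y)\ge c(1+y^2)^{-n}$ on $\RR$ for some $c>0$ and $n\ge0$.
\end{theorem}
\begin{proof}
Fix $x$. For $y\ne x$, let $\lambda(y):=\sigma^2/(\sigma^2+(y-x)^2)$ and $z:=x+(y-x)/(1-\lambda(y))$. The law $\lambda(y)\delta_x+(1-\lambda(y))\delta_z$ has mean $y$ and variance $\sigma^2$. So Lemma \ref{lem:series}b) gives (\ref{eq:minorant}) with this function $\lambda$, and both conditions follow.

Conversely, along a weakly convergent sequence in $W$ the means are bounded, by tightness and Chebyshev's inequality. The second moments are then bounded, so the means converge to the mean of the limit. Thus $m$ is continuous on $W$, and $f\circ m$ is l.s.c. Given $P$, choose a compactly supported continuous $\phi:\RR\to[0,1]$ with $P\phi>0$. Chebyshev's inequality gives a constant $K$ with $Q\phi\le K/(1+m(Q)^2)$ for all $Q\in W$. Hence $f(m(Q))\ge cK^{-n}(Q\phi)^n$, and Theorem \ref{thm:nonneg} applies.
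\end{proof}

A known variance bound therefore suffices for estimating $1/(1+x^2)$, but not for estimating $e^x$.

\subsection{An explicit estimator for fractional powers}
Theorem \ref{thm:nonneg} gives no control of cost or variance. One might suspect that the conjecture fails only because of useless estimators, but this is not so. Fix $\beta\in(0,1)$, and let $U_0,U_1,\dots$ be independent uniform variables. Given nonnegative inputs $X_0,X_1,\dots$, proceed as follows.
\begin{enumerate}
\item If $X_0=0$, return $0$. Otherwise set $S:=X_0U_0^{1/\beta}$.
\item Read $X_1,X_2,\dots$ until $X_i>U_iS$ for the first time. Let $G$ be the number of failures.
\item Return $\displaystyle Y:=X_0^\beta\prod_{j=1}^G\Bigl(1+\frac{1-\beta}{j}\Bigr)$.
\end{enumerate}
Steps 2 and 3 use inverse binomial sampling \citep[cf.][]{degroot1959}; for related Bernoulli factories for $p^\beta$, see \citet{mendo2019}. It is the random truncation level $S$ that removes the need for bounded inputs.

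\begin{theorem}\label{thm:power}
Let the inputs be i.i.d.\ copies of $X\ge0$ with mean $x<\infty$, and let $T$ be the number of inputs read. Then $\EE Y=x^\beta$ and $\EE T<\infty$. If moreover $x>0$ and $r:=\EE X^2/x^2<\infty$, then
\[
\EE T\le r+2,\qquad \EE Y^2\le12\,r^{2-\beta}x^{2\beta}.
\]
\end{theorem}
\begin{proof}
The case $x=0$ is trivial, so let $x>0$. Put $\gamma:=1-\beta$, $m_s:=\EE\min(X,s)$ and $b_g:=\prod_{j\le g}(1+\gamma/j)$. Given $X_0$ and $S=s$, each trial in step 2 succeeds with probability $p(s):=m_s/s>0$. Since $\sum_gb_gz^g=(1-z)^{-1-\gamma}$,
\[
\EE[b_G\mid X_0,S]=\sum_{g\ge0}b_g\,p(S)(1-p(S))^g=p(S)^{-\gamma}.
\]
Given $X_0>0$, the level $S$ has density $\beta s^{\beta-1}X_0^{-\beta}$ on $(0,X_0)$. Therefore $\EE[Y\mid X_0]=\int_0^{X_0}\beta m_s^{\beta-1}\diff s$. The function $s\mapsto m_s$ increases from $0$ to $x$ and equals $\int_0^s\Pr(X>t)\diff t$, so
\[
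\EE Y=\int_0^\infty\beta m_s^{\beta-1}\Pr(X>s)\diff s=x^\beta .
\]

Step 2 reads $1/p(S)$ inputs on average. Since $p(s)\ge m_1/\max(1,s)$ and $S\le X_0$, we get $\EE T\le1+(1+x)/m_1<\infty$. If $r<\infty$, the Cauchy--Schwarz inequality gives
\[
p(s)\ge\EE\frac{X}{X+s}\ge\frac{x^2}{\EE X^2+sx}.
\]
With $Z:=X_0/x$ this yields $1/p(S)\le r+Z$, and hence $\EE T\le r+2$.

For the second moment, log-convexity of the gamma function gives
\[
b_g=\frac{\Gamma(g+1+\gamma)}{\Gamma(1+\gamma)\Gamma(g+1)}\le\frac{(g+1)^\gamma}{\Gamma(1+\gamma)},
\]
and $\Gamma(1+\gamma)>0.88$. As $\EE[(G+1)^2\mid X_0,S]\le2/p(S)^2$, Jensen's inequality gives $\EE[b_G^2\mid X_0,S]\le3p(S)^{-2\gamma}$. Finally, $\EE Z=1$ and $\EE Z^2=r\ge1$, so by H\"older's inequality
\[
\EE Y^2\le3x^{2\beta}\,\EE\bigl[Z^{2\beta}(r+Z)^{2\gamma}\bigr]\le3x^{2\beta}r^\beta(r^2+3r)^\gamma\le12\,r^{2-\beta}x^{2\beta}.\qedhere
\]
\end{proof}

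The algorithm has no tuning parameter, and for constant inputs it returns $x^\beta$ exactly. It converts any nonnegative unbiased likelihood estimator into one for the tempered likelihood, which is what a pseudo-marginal sampler for a power posterior requires.

\subsection{Inputs that are not identically distributed}
The estimator above relies on all inputs having the same truncated means $m_s$. The usual estimator of a power series needs only independence and a common mean. This difference accounts exactly for the failure of the conjecture.

\begin{theorem}\label{thm:independent}
For $f:[0,\infty)\to[0,\infty)$, the following are equivalent:
\begin{enumerate}
\item there is an algorithm with $Y\ge0$ such that, for every $x\ge0$ and every sequence of independent nonnegative inputs with common mean $x$, it halts almost surely and $\EE Y=f(x)$;
\item $f(x)=\sum_{k\ge0}c_kx^k$ on $[0,\infty)$, with all $c_k\ge0$.
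\end{enumerate}
\end{theorem}
\begin{proof}
$2\Rightarrow1$. Draw $k\ge0$ with probability $2^{-k-1}$ and return $2^{k+1}c_kX_1\cdots X_k$.

$1\Rightarrow2$. Fix $\varepsilon>0$ and put $M_i:=2^i/\varepsilon$. For $x<1/\varepsilon$, let $X_i=M_i$ with probability $x/M_i$, and $X_i=0$ otherwise. For $I\subseteq\{1,\dots,n\}$, let $g_{n,I}$ be the value of $g_n$ at the point with coordinates $M_i$ for $i\in I$ and $0$ elsewhere. By Lemma \ref{lem:series}a),
\[
f(x)=\sum_{n\ge0}\sum_{I}g_{n,I}\prod_{i\in I}\frac{x}{M_i}\prod_{i\le n,\,i\notin I}\Bigl(1-\frac{x}{M_i}\Bigr).
\]
The last product lies in $[1-\varepsilon x,1]$, because $\sum_i1/M_i=\varepsilon$. Deleting it gives a power series $F_\varepsilon(x)=\sum_kc_k^\varepsilon x^k$ with nonnegative coefficients and
\[
(1-\varepsilon x)F_\varepsilon(x)\le f(x)\le F_\varepsilon(x)\qquad\text{for }x<1/\varepsilon .
\]
Thus $F_\varepsilon\to f$ pointwise as $\varepsilon\downarrow0$. For every $R>0$ and $\varepsilon\le1/(2R)$ we also have $c_k^\varepsilon\le2f(R)R^{-k}$. Pass to a sequence $\varepsilon\downarrow0$ along which each $c_k^\varepsilon$ converges, say to $c_k$. Dominated convergence gives $f(x)=\sum_kc_kx^k$ for $x<R$, and $R$ is arbitrary.
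\end{proof}

\section{The hardness of estimating non-Lipschitz functions of a mean}\label{sec:signed}
On $\RR^d$ only constant functions have nonnegative factories, so it is natural to allow negative outputs. Semicontinuity then imposes no constraint at any single distribution. A constraint appears through the Baire category theorem, which makes $\EE_P|Y|$ bounded on some open set.

\begin{theorem}\label{thm:lipschitz}
For $f:\RR^d\to\RR$, the following are equivalent:
\begin{enumerate}
\item $f\circ m$ has an unbiased estimator on $W(\RR^d)$;
\item $f\circ m$ has an unbiased FP estimator on $W(\RR^d)$;
\item $f$ is locally Lipschitz.
\end{enumerate}
\end{theorem}
\begin{proof}
$3\Rightarrow2$. Let $m_k(P)$ be the mean after truncating each coordinate to $[-k,k]$. Then $m_0=0$, each $m_k$ is weakly continuous, and $m_k(P)\to m(P)$. Moreover,
\[
\sum_{k\ge1}|m_k(P)-m_{k-1}(P)|\le\sum_{i=1}^d\int|z_i|\diff P(z)<\infty .
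\]
The functionals $\Delta_k:=f\circ m_k-f\circ m_{k-1}$ are continuous. Since $f$ is Lipschitz on bounded sets, $\sum_k|\Delta_k(P)|<\infty$ for every $P$. Hence
\[
f\circ m=\Bigl(f(0)^++\sum_k\Delta_k^+\Bigr)-\Bigl(f(0)^-+\sum_k\Delta_k^-\Bigr)
\]
is a difference of finite nonnegative l.s.c.\ functions, and Theorem \ref{thm:signed} applies.

$2\Rightarrow1$ is immediate.

$1\Rightarrow3$. Put $\theta_\pm(P):=\EE_PY^\pm$ and $A:=\theta_++\theta_-$. These functionals are finite on $W(\RR^d)$. By Lemma \ref{lem:series}a), $A$ is an increasing limit of finite sums of maps $P\mapsto P^ng$ with $g$ bounded, so it is l.s.c.\ in total variation.

Fix $x_0\in\RR^d$. The set $\mathcal Z:=\{P\in W(\RR^d):m(P)=x_0\}$ is complete for the norm $\|\nu\|:=\int(1+|z|)\diff|\nu|(z)$. It is the union of the closed sets $\{A\le M\}$, $M=1,2,\dots$. By the Baire category theorem there are $P_0\in\mathcal Z$, $\rho>0$ and $M$ such that
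\begin{equation}\label{eq:ball}
A(P)\le M\qquad\text{for all }P\in\mathcal Z\text{ with }\|P-P_0\|<\rho .
\end{equation}

We next show that moving the mean by contamination increases $A$. Let $Q$ have mean $x$, let $y\in\RR^d$, and for $t\in(0,1)$ put
\[
Q_t:=(1-t)Q+t\,\delta_{x+(y-x)/t}.
\]
Then $m(Q_t)=y$, and $\|Q_t-Q\|\le|y-x|+o(1)$ as $t\downarrow0$. Lemma \ref{lem:series}b), applied to $Y^\pm$, shows that $\alpha_\pm:=\theta_\pm(Q_t)-\theta_\pm(Q)\ge-o(1)$. Since $\alpha_+-\alpha_-=f(y)-f(x)$,
\[
A(Q_t)-A(Q)=|\alpha_+-\alpha_-|+2\min(\alpha_+,\alpha_-)\ge|f(y)-f(x)|-o(1).
\]

Now let $x_0,x_1,\dots,x_L=x_0$ be a closed polygonal path of length less than $\rho$. Starting from $P_0$, apply the preceding step along each edge, with $t$ small enough each time. The final law lies in $\mathcal Z$ and within distance $\rho$ of $P_0$. As the accumulated errors can be made arbitrarily small, (\ref{eq:ball}) gives
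\[
\sum_{l=1}^L|f(x_l)-f(x_{l-1})|\le M .
\]
Let $x\ne y$ be at distance less than $\rho/8$ from $x_0$, and put $N:=\lceil\rho/(8|x-y|)\rceil$. Consider the path that goes from $x_0$ to $x$, makes $N$ round trips to $y$, and returns to $x_0$. Its length is less than $\rho/4+\rho/4+2|x-y|<\rho$. Therefore
\[
|f(x)-f(y)|\le\frac{M}{2N}\le\frac{4M}{\rho}\,|x-y| ,
\]
so $f$ is Lipschitz near $x_0$.
\end{proof}

Thus $|\EE X|$ and $\max(\EE X_1,\EE X_2)$ can be estimated without bias under integrability alone, although these functions are not differentiable. No algorithm does the same for $\sqrt{|\EE X|}$ or for the sign of $\EE X$.

\section{Discussion}
The three usual requirements on the output of an unbiased estimator correspond to three topological properties of its target. Binary outputs correspond to continuity, nonnegative outputs to lower semicontinuity, and signed outputs to differences of semicontinuous functions. In the first two cases the only further obstruction is the behaviour of the target near the ends of the permitted range. For functions of a mean, this replaces the power series of Jacob and Thiery by a much larger class. Their conjecture describes precisely what can be done without using that the inputs share a distribution.

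Several questions remain. Our general constructions prove existence, and we have bounded cost and variance only for fractional powers. It would be useful to know which functions on a half-line have factories with finite expected cost and finite variance for all square-integrable inputs, and how close Theorem \ref{thm:power} is to the best possible trade-off. Theorem \ref{thm:poly} is restricted to polyhedra, because the proof that a factory forces lower semicontinuity uses that $\lambda(y)\to1$ as $y\to x$, which fails along a curved boundary. Finally, Theorems \ref{thm:poly} and \ref{thm:independent} give very different answers for identically and for arbitrarily distributed inputs. Adaptive importance sampling, in which the law of the inputs changes but stabilises, lies between these two cases.

\begin{thebibliography}{99}\small

\bibitem[Andrieu and Roberts(2009)]{andrieu2009}
Andrieu, C. and Roberts, G.~O. (2009). The pseudo-marginal approach for efficient Monte Carlo computations. \emph{Annals of Statistics}, 37:697--725.

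\bibitem[Bhandari and Bose(1990)]{bhandari1990}
Bhandari, S.~K. and Bose, A. (1990). Existence of unbiased estimates in sequential binomial experiments. \emph{Sankhy\=a, Series A}, 52:127--130.

\bibitem[Billingsley(1999)]{billingsley1999}
Billingsley, P. (1999). \emph{Convergence of Probability Measures}. Wiley, second edition.

\bibitem[Blanchet and Glynn(2015)]{blanchet2015}
Blanchet, J.~H. and Glynn, P.~W. (2015). Unbiased Monte Carlo for optimization and functions of expectations via multi-level randomization. In \emph{Proceedings of the Winter Simulation Conference}.

\bibitem[Boeken et~al.(2026)]{boeken2026}
Boeken, P., Skapinakis, E., Genin, K., and Mooij, J.~M. (2026). Topological criteria for hypothesis testing with finite-precision measurements. arXiv:2601.13946.

\bibitem[DeGroot(1959)]{degroot1959}
DeGroot, M.~H. (1959). Unbiased sequential estimation for binomial populations. \emph{Annals of Mathematical Statistics}, 30:80--101.

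\bibitem[Dembo and Peres(1994)]{dembo1994}
Dembo, A. and Peres, Y. (1994). A topological criterion for hypothesis testing. \emph{Annals of Statistics}, 22:106--117.

\bibitem[Genin and Kelly(2017)]{genin2017}
Genin, K. and Kelly, K.~T. (2017). The topology of statistical verifiability. In \emph{Proceedings of TARK 2017}.

\bibitem[Halmos(1946)]{halmos1946}
Halmos, P.~R. (1946). The theory of unbiased estimation. \emph{Annals of Mathematical Statistics}, 17:34--43.

\bibitem[Hoffman(1952)]{hoffman1952}
Hoffman, A.~J. (1952). On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards}, 49:263--265.

\bibitem[Jacob and Thiery(2015)]{jacob2015}
Jacob, P.~E. and Thiery, A.~H. (2015). On nonnegative unbiased estimators. \emph{Annals of Statistics}, 43:769--784.

\bibitem[Keane and O'Brien(1994)]{keane1994}
Keane, M.~S. and O'Brien, G.~L. (1994). A Bernoulli factory. \emph{ACM Transactions on Modeling and Computer Simulation}, 4:213--219.

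\bibitem[Le~Cam and Schwartz(1960)]{lecam1960}
Le~Cam, L. and Schwartz, L. (1960). A necessary and sufficient condition for the existence of consistent estimates. \emph{Annals of Mathematical Statistics}, 31:140--150.

\bibitem[McLeish(2011)]{mcleish2011}
McLeish, D. (2011). A general method for debiasing a Monte Carlo estimator. \emph{Monte Carlo Methods and Applications}, 17:301--315.

\bibitem[Mendo(2019)]{mendo2019}
Mendo, L. (2019). An asymptotically optimal Bernoulli factory for certain functions that can be expressed as power series. \emph{Stochastic Processes and their Applications}, 129:4366--4384.

\bibitem[Nacu and Peres(2005)]{nacu2005}
Nacu, \c{S}. and Peres, Y. (2005). Fast simulation of new coins from old. \emph{Annals of Applied Probability}, 15:93--115.

\bibitem[Paes~Leme and Schneider(2023)]{paesleme2023}
Paes~Leme, R. and Schneider, J. (2023). Multiparameter Bernoulli factories. \emph{Annals of Applied Probability}, 33.

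\bibitem[Rhee and Glynn(2015)]{rhee2015}
Rhee, C.-H. and Glynn, P.~W. (2015). Unbiased estimation with square root convergence for SDE models. \emph{Operations Research}, 63:1026--1043.

\bibitem[Sutherland(2026)]{sutherland2026}
Sutherland, D.~J. (2026). Conditional independence is not (quite) pointwise testable. arXiv:2609.24221.

\end{thebibliography}
\end{document}
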